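\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lir}{\mathfrak{r}}
\newcommand{\lit}{\mathfrak{t}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ed}{\mathbf{d}}
\newcommand{\Sl}{\mathbf{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\rII}{\hat{\mathbb{I}}_0}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\corr}{\mathrm{corr}}

\begin{document}

\title[The singular reduced Energy-Momentum Method]{A Short Proof of the
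Reduced Energy-Momentum Method at Singular Momentum Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A direct proof is given of Rodr\'{\i}guez-Olmos's stability test for
relative equilibria of simple mechanical systems with non-free symmetry.
It rests on the conservation of energy and momentum and on one Taylor
expansion. It needs no general Energy-Momentum theorem, normal form,
slice theorem or connection.
\end{abstract}

\maketitle

\section{Introduction}

The steady motions of a mechanical system with symmetry group $G$ are its
relative equilibria, the trajectories traced out by one-parameter
subgroups of $G$. A small perturbation of such a motion may drift along
the group. Its stability is therefore measured modulo the stabilizer
$G_\mu$ of its momentum $\mu$, as proposed by Patrick \cite{Patrick}.

The Energy-Momentum Method deduces this kind of stability from the
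definiteness of a Hessian on a subspace tangent to phase space. It was
established for locally free actions in \cite{Patrick}, and in the
presence of continuous isotropy by Lerman and Singer \cite{LeSi} and by
Ortega and Ratiu \cite{OrRa}. Sharper forms and other proofs are due to
Montaldi and Rodr\'{\i}guez-Olmos \cite{MoRo11,MoRo15} and to
Klajbor-Goderich \cite{KG}.

For simple mechanical systems the test can be moved down to configuration
space. This is the reduced Energy-Momentum Method of Simo, Lewis and
Marsden \cite{SiLeMar}. A Lagrangian version that allows isotropy was
given by Lewis \cite{Lewis}, and the Hamiltonian version for singular
momentum values is Theorem 4.1 of Rodr\'{\i}guez-Olmos \cite{RO}. The
proof in \cite{RO} has two substantial parts: the general theorem of
\cite{LeSi,OrRa}, and a computation of the Hessian on the explicit model
of the symplectic normal space built in \cite{PeRoSD}.

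This paper proves the theorem of \cite{RO} without either part. By a
classical argument, stability follows once the $G_\mu$-orbit is isolated
in its level set of energy and momentum. If it were not isolated, the
level set would approach it along some transverse direction. In a
uniformly moving frame the equations for that direction can be read off at
once, and they contradict the hypothesis of the theorem.

Section 2 fixes the notation and proves the classical confinement lemma.
Section 3 introduces the objects that appear in the test and solves the
linearized momentum equation. Section 4 contains the main result, Theorem
\ref{main}. These three sections are self-contained. Section 5 gives an
example showing that compactness of $G_\mu$ cannot simply be dropped.
Section 6 treats non-compact $G_\mu$, compares the argument with earlier
ones and credits its ingredients.

\section{Relative equilibria and conserved quantities}

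Let a Lie group $G$ act properly and isometrically on a
finite-dimensional Riemannian manifold $(Q,\ll\cdot,\cdot\gg)$, and let
$V$ be a smooth invariant function on $Q$. We use the metric to identify
the phase space $T^*Q$ equivariantly with $TQ$. The Hamiltonian and the
momentum map are then
$$h(w)=\tfrac12\|w\|^2+V(q),\qquad
\langle\J(w),\zeta\rangle=\ll w,\zeta_Q(q)\gg
\qquad(w\in T_qQ,\ \zeta\in\g).$$
The first is invariant, the second is equivariant, and both are conserved.
The \emph{locked inertia tensor} and the \emph{augmented potential} are
$$\II(q)(\xi,\zeta)=\ll\xi_Q(q),\zeta_Q(q)\gg,\qquad
V_\xi(q)=V(q)-\tfrac12\II(q)(\xi,\xi).$$
Fix $\xi\in\g$, put $h_\xi=h-\langle\J,\xi\rangle$, and write the points
of $T_qQ$ as $w=\xi_Q(q)+u$. Then
\begin{align}
\langle\J(w),\zeta\rangle&=\II(q)(\xi,\zeta)+\ll u,\zeta_Q(q)\gg,
\label{mom}\\
h_\xi(w)&=V_\xi(q)+\tfrac12\|u\|^2.\label{en}
\end{align}

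A point $z\in T_xQ$ is a \emph{relative equilibrium} with \emph{velocity}
$\xi$ if its trajectory is $\exp(t\xi)\cdot z$, or equivalently if $z$ is
a critical point of $h_\xi$. By \eqref{en} this means that
\begin{equation}\label{re}
z=\xi_Q(x)\qquad\text{and}\qquad \ed V_\xi(x)=0.
\end{equation}
The velocities of $z$ form the coset $\xi+\g_z$, where $\g_z$ is the Lie
algebra of the stabilizer of $z$. They lie in $\g_\mu$, where $\mu=\J(z)$.
From now on we fix $z$, $x$, $\mu$ and a velocity $\xi$, and we consider
the $G_\mu$-invariant set
$$M=\{w\in TQ\,:\,h(w)=h(z),\ \J(w)=\mu\}.$$

\begin{defn}
The relative equilibrium $z$ is $G_\mu$-stable if, given a
$G_\mu$-invariant neighbourhood $U$ of $G_\mu\cdot z$, all trajectories
starting close enough to $z$ remain in $U$.
\end{defn}

\begin{lemma}\label{confine}
Suppose that $G_\mu$ is compact and that $M\cap W=G_\mu\cdot z$ for some
neighbourhood $W$ of $G_\mu\cdot z$. Then $z$ is $G_\mu$-stable.
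\end{lemma}

\begin{proof}
Given $U$, choose an open set $B\supset G_\mu\cdot z$ whose closure is
compact and contained in $U\cap W$. Its boundary misses $M$, so the compact
set $(h,\J)(\partial B)$ does not contain $(h(z),\mu)$. Hence it does not
contain $(h,\J)(w)$ for $w\in B$ close to $z$. Since $(h,\J)$ is
conserved, the trajectory of such a $w$ never meets $\partial B$, and so
it stays in $B$.
\end{proof}

\section{The linearized momentum equation}

We recall the data in which the test of \cite{RO} is expressed. Let
$H=G_x$ have Lie algebra $\h$, and let $\Sl=(\g\cdot x)^\perp\subset T_xQ$,
so that
$$\dim\Sl=\dim Q-\dim G+\dim G_x.$$
Take $G_z$-invariant splittings
$$\g_\mu=\g_z\oplus\p,\qquad \g=\h\oplus\p\oplus\lit,
\qquad\text{with}\quad \II(x)(\p,\lit)=0,$$
and put $\lir=\p\oplus\lit$. The projection $\xi^\perp$ of $\xi$ onto $\p$
differs from $\xi$ by an element of $\g_z$, so it is again a velocity of
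$z$. The form $\II(x)$ restricts to an inner product on $\lir$, which we
regard as an isomorphism $\rII:\lir\to\lir^*$. We write
$\Proj_\lir:\g^*\to\lir^*$ for restriction, and $\D\II\cdot v$ for the
derivative of $\II$ at $x$ along $v\in T_xQ$.

\begin{defn}
The test space $\Sigma\subset T_xQ$ and the correction term are given by
\begin{gather*}
\q^\mu=\{\lambda\in\lit\,:\,\langle\mu,[\lambda,\zeta]\rangle=0
\text{ for all }\zeta\in\h\},\qquad \Sigma=\q^\mu\cdot x\oplus\Sl,\\
\corr_\xi(x)(v_1,v_2)=\big\langle\Proj_\lir[(\D\II\cdot v_1)(\xi)],\,
\rII^{-1}\Proj_\lir[(\D\II\cdot v_2)(\xi)]\big\rangle.
\end{gather*}
\end{defn}

Both objects come from the linearization of \eqref{mom}.

\begin{lemma}\label{linear}
Let $v,u\in T_xQ$ satisfy $v\perp\g_\mu\cdot x$ and
\begin{equation}\label{lin}
(\D\II\cdot v)(\xi,\zeta)+\ll u,\zeta_Q(x)\gg=0
\qquad\text{for all }\zeta\in\g.
\end{equation}
Then $v\in\Sigma$ and $\|u\|^2=\corr_\xi(x)(v,v)+\|b\|^2$, where $b$ is
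the orthogonal projection of $u$ onto $\Sl$.
\end{lemma}

\begin{proof}
Write $v=\lambda_Q(x)+a$ and $u=\rho_Q(x)+b$, with $\lambda,\rho\in\lir$
and $a,b\in\Sl$. Since $v\perp\p\cdot x$, we have $\lambda\in\lit$.

For $\zeta\in\lir$, equation \eqref{lin} says that
$\Proj_\lir[(\D\II\cdot v)(\xi)]=-\rII\rho$. Therefore
$\corr_\xi(x)(v,v)=\|\rho_Q(x)\|^2=\|u\|^2-\|b\|^2$.

For $\zeta\in\h$, the field $\zeta_Q$ vanishes at $x$, and its derivative
there is the infinitesimal action $v\mapsto\zeta\cdot v$ of $H$ on $T_xQ$.
Each $g\in H$ acts isometrically and sends $\lambda_Q(x)$ to
$(\Ad_g\lambda)_Q(x)$. So $H$ preserves $\g\cdot x$ and $\Sl$, and
$\zeta\cdot v=[\zeta,\lambda]_Q(x)+\zeta\cdot a$ with
$\zeta\cdot a\in\Sl$. Now \eqref{lin} and the product rule give
$$0=(\D\II\cdot v)(\xi,\zeta)=\ll\xi_Q(x),\zeta\cdot v\gg
=\langle\mu,[\zeta,\lambda]\rangle.$$
Thus $\lambda\in\q^\mu$ and $v\in\Sigma$.
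\end{proof}

\section{Stability of singular relative equilibria}

We can now prove the main result. The choice $\xi=\xi^\perp$ gives
Theorem 4.1 of \cite{RO}.

\begin{thm}[reduced Energy-Momentum Method]\label{main}
Let $z\in T_xQ$ be a relative equilibrium with momentum $\mu$, and suppose
that $G_\mu$ is compact. Let $\xi$ be any velocity of $z$, and put
$$\mathcal{B}=\big(\ed_x^2V_\xi+\corr_\xi(x)\big)\big|_\Sigma.$$
Then $z$ is $G_\mu$-stable in each of the following cases:
\begin{itemize}
\item[(i)] $\dim Q-\dim G+\dim G_x>0$ and $\mathcal{B}$ is positive
definite;
\item[(ii)] $\dim Q-\dim G+\dim G_x=0$ and $\mathcal{B}$ is definite, of
either sign.
\end{itemize}
\end{thm}

\begin{proof}
Choose an embedded submanifold $Y\subset Q$ through $x$ with
$T_xY=(\g_\mu\cdot x)^\perp$. The action map $G_\mu\times TQ|_Y\to TQ$ is
a submersion at $(e,z)$, because the image of its derivative contains the
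vertical vectors and projects onto $\g_\mu\cdot x+T_xY=T_xQ$. So if $W_0$
is a neighbourhood of $z$ in $TQ|_Y$, then $W=G_\mu\cdot W_0$ is a
neighbourhood of $G_\mu\cdot z$ in $TQ$, and
$M\cap W=G_\mu\cdot(M\cap W_0)$. By Lemma \ref{confine}, it is enough to
show that $z$ is an isolated point of $M\cap TQ|_Y$.

Suppose that it is not, and work in a chart of $Q$ centred at $x$. There
are points $w_n=\xi_Q(q_n)+u_n\in M$, with $q_n\in Y$, such that the
Euclidean norms $\epsilon_n=|(q_n,u_n)|$ are positive and tend to $0$.
Along a subsequence,
$$(q_n,u_n)/\epsilon_n\longrightarrow(v,u)\neq(0,0),
\qquad v\in T_xY=(\g_\mu\cdot x)^\perp.$$
Both $\J$ and $h_\xi$ are constant on $M$. Dividing $\J(w_n)-\J(z)=0$ by
$\epsilon_n$ and using \eqref{mom}, we obtain \eqref{lin} in the limit.
Dividing $h_\xi(w_n)-h_\xi(z)=0$ by $\epsilon_n^2$ and using \eqref{en}
and \eqref{re}, we obtain
\begin{equation}\label{quad}
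\ed_x^2V_\xi(v,v)+\|u\|^2=0.
\end{equation}
By Lemma \ref{linear}, $v\in\Sigma$ and \eqref{quad} reads
$$\mathcal{B}(v,v)+\|b\|^2=0,\qquad b\in\Sl.$$
In case (i) both terms are non-negative, and in case (ii) $\Sl=0$. In
either case $\mathcal{B}(v,v)=0$, so $v=0$. Then \eqref{quad} gives $u=0$,
a contradiction.
\end{proof}

\begin{rem}
The set $\J^{-1}(\mu)$ may be singular at $z$, but the proof never
parametrizes it. We only use that its limiting directions at $z$ satisfy
the linearized equation \eqref{lin}, and this holds whatever the rank of
$\J$.
\end{rem}

\section{An example: instability at a split momentum value}

A momentum $\mu$ is \emph{split} if $\g_\mu$ has a $G_\mu$-invariant
complement in $\g$. A remark in Section 7 of \cite{RO} suggests that this
property can replace the compactness of $G_\mu$. The following adaptation
of the $\mathfrak{sl}(2,\R)^*$ example in \cite{PaRoWu} shows that it is
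not enough on its own.

Let $G=\mathrm{SL}(2,\R)\times\R$ act on $Q=G$ by left translations, and
let $V=0$. Put $\xi=(\mathrm{diag}(1,-1),1)$, and choose a left-invariant
metric for which $\xi$ is a unit vector orthogonal to
$\mathfrak{sl}(2,\R)$. The momentum $\mu$ of $z=\xi_Q(e)$ is the
projection $\g\to\R$ onto the second factor. So $G_\mu=G$, and $\mu$ is
split.

The dynamics on $TQ/G\simeq\g^*$ is given by Euler's equation
$\dot\nu=\ad^*_{\II(e)^{-1}\nu}\nu$. Since $\ad^*_\zeta\mu=0$ for all
$\zeta\in\g$, the point $\mu$ is an equilibrium, with linearization
$\ad^*_\xi$. This map has the eigenvalues $\pm2$, so the relative
equilibrium $z$ is not $G_\mu$-stable. Yet $\Sl=\Sigma=0$, so condition
(ii) of Theorem \ref{main} holds trivially. Taking the product with a
harmonic oscillator gives an unstable example that satisfies condition (i)
with $\dim\Sigma=1$.

\section{Some remarks on the stability result}

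\noindent\textbf{Non-compact momentum isotropy.}
Compactness of $G_\mu$ was used only in Lemma \ref{confine}. It can be
replaced by the existence of a $G_\mu$-invariant norm on $\g^*$, a
hypothesis of the kind made in \cite{LeSi}. Indeed, the conserved function
$F=|h-h(z)|+|\J-\mu|$ then descends to $TQ/G_\mu$, which is locally compact
and Hausdorff because the action is proper. The proof of Theorem
\ref{main} shows that $[z]$ is an isolated zero of $F$. The proof of Lemma
\ref{confine} now applies in the quotient, with $F$ in place of $(h,\J)$.

With no hypothesis on $G_\mu$, the same argument applied to $h$ on
$\J^{-1}(\mu)/G_\mu$ gives $G_\mu$-stability under perturbations that
preserve the momentum. This is the leafwise stability discussed in
\cite{RO}.

\medskip
\noindent\textbf{Comparison with earlier proofs.}
The shortest earlier route to Theorem \ref{main} that we know of begins
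with the general criterion of \cite{MoRo11}. That paper is also the
closest to ours in spirit, since it shows that the energy has a strict
extremum, modulo $G_\mu$, on the momentum level set. Its proof uses the
symplectic cross-section theorem, the Marle--Guillemin--Sternberg normal
form, the Morse lemma, the stability theorem of \cite{Montaldi}, and a
result of \cite{LeSi} to return from the cross-section to the whole space.
The proofs in \cite{MoRo15,KG} also rely on the normal form. Here all of
this is replaced by Lemma \ref{confine} and the limit taken in Section 4.

The general criterion must then be translated to configuration space. This
can be done through the formal stability analysis of \cite{Lewis}, or as
in \cite{RO}. The latter uses the Levi-Civita splitting of $T(T^*Q)$,
vector fields adapted to a Palais tube, and the formulas of \cite{PeRoSD}
for their covariant derivatives. In the variables $(q,u)$ the point $z$
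lies on the zero section, where horizontal and vertical directions
separate canonically. Only Lemma \ref{linear} is then needed. The
block-diagonal form of the symplectic matrix, which \cite{RO} also derives
from that machinery, is a separate result and is not treated here.

\medskip
\noindent\textbf{Origin of the ingredients.}
Lemma \ref{confine} is the argument of Dirichlet and Routh. Topological
forms of it appear in \cite[Lemma 1.4]{Montaldi} and
\cite[Section 2]{PaRoWu}; see also \cite{AeSe}. The completed square
\eqref{en} and the shift of the momentum variable are standard
\cite{Smale,SiLeMar}. Passing to a normalized sequence is the usual way to
prove second-order sufficient conditions in constrained optimization
\cite{McC}. The condition on $v$ given by \eqref{lin} for $\zeta\in\h$
defines the admissible variations of \cite{Lewis}, and their relation with
$\Sigma$ was noted in \cite[Section 6]{RO}. The freedom to use any
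velocity is due to \cite{MoRo11}. The contribution of this paper is to
combine these elementary steps into a complete proof.

\end{document}
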